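\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\title{A short proof of the large-time asymptotics of the observability constant for waves on a closed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C_T(\om)$ be the observability constant of the wave equation on a closed Riemannian manifold, for a measurable set $\om$ and a time $T$. Humbert, Privat and Tr\'elat proved, by concentration-compactness, that $C_T(\om)/T$ tends to the smaller of two numbers, one defined by the eigenfunctions and the other by high-frequency waves.

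We derive this theorem from one elementary inequality: parts of a wave whose time frequencies are separated can be observed independently, up to an error that does not depend on $T$. The proof uses no minimizing sequence, no weak limit and no convergence of operators, and it gives an explicit remainder. The same inequality settles the case of a uniform spectral gap and shortens the comparison of the high-frequency constant with averages along geodesics.
\end{abstract}

\tableofcontents

\section{Introduction}
Throughout, $(\Om,g)$ is a smooth, closed, connected Riemannian manifold, with volume measure $dv_g$ and Laplace--Beltrami operator $\triangle_g$. We write $\Lambda=\sqrt{-\triangle_g}$, and $\|\cdot\|$ is the norm of $L^2(\Om)$. Our object is the wave equation
\begin{equation}\label{wave}
\partial_{tt}y-\triangle_g y=0\qquad\text{in }\R\times\Om .
\end{equation}
Let $X$ be the Hilbert space of its complex solutions whose initial data lie in $L^2(\Om)\times H^{-1}(\Om)$ and have zero mean. The squared norm on $X$ is the conserved energy
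$$
E(y)=\|y(t)\|^2+\|\Lambda^{-1}\partial_ty(t)\|^2 .
$$
For $T>0$ and a measurable set $\om\subset\Om$ of positive measure, the \textbf{observability constant} is
$$
C_T(\om)=\inf_{y\in X\setminus\{0\}}\frac{Q_T(y)}{E(y)},
\qquad\text{where}\quad Q_T(y)=\int_0^T\!\!\int_\om|y(t,x)|^2\,dv_g\,dt .
$$
This is the normalization used in \cite{PTZ} and in the proofs of \cite{HPT}. Other normalizations are treated in Remark~\ref{rem:norm}.

By the work of Rauch and Taylor \cite{RT} and of Bardos, Lebeau and Rauch \cite{BLR}, $C_T(\om)$ is positive when $\om$ is open and every geodesic meets it within time $T$. Quantitative versions are due to Laurent and L\'eautaud \cite{LL}. Privat, Tr\'elat and Zuazua \cite{PTZ} computed the constant obtained by letting $T\to+\infty$ for each solution before taking the infimum. The limit of $C_T(\om)/T$ itself was found by Humbert, Privat and Tr\'elat \cite{HPT}. Their formula, Theorem~\ref{thm:large} below, is a counterpart of Lebeau's formula for the decay rate of damped waves \cite{Lebeau}.

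The proof in \cite{HPT}, the only one we know of, takes almost minimizing solutions along times $T_k\to+\infty$ and extracts a weak limit. The limit and the cross terms are handled by proving strong convergence of two families of time-averaged operators. The remainder is cut into time slices, and each slice is split again into low and high frequencies.

We keep two ideas from \cite{HPT}, the frequency splitting and the slicing of time, but apply them to an arbitrary solution at a fixed $T$. Everything else is replaced by Lemma~\ref{lem:dec}. That lemma is an application of Bohr's inequality for trigonometric polynomials with a spectral gap \cite{Bohr,H54}, and we prove it by the classical convolution argument. Auxiliary functions of this kind have been used for nonharmonic series since Ingham \cite{Ingham}, and Haraux \cite{Haraux} showed how to add finitely many frequencies to a lower bound. The point here is that adding them costs only an additive constant, independent of $T$.

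The complete proof of the large-time theorem occupies Sections~\ref{sec:prelim}--\ref{sec:large} and relies only on the eigenfunction expansion. We then give short proofs of the three other theorems stated in Section~2 of \cite{HPT}.

\section{Statement of the results}
Let $0<\la_1<\la_2<\cdots$ be the \emph{distinct} positive eigenvalues of $\Lambda$. For $N\geq0$, let $L^2_{>N}$ be the closed span of the eigenspaces of the $\la_j$ with $j>N$. Let $X^{>N}$ be the space of those $y\in X$ that take their values in $L^2_{>N}$, and set
$$
C_T^{>N}(\om)=\inf_{y\in X^{>N}\setminus\{0\}}\frac{Q_T(y)}{E(y)},
\qquad
\delta_N=\min(2\la_1,\ \la_2-\la_1,\ \dots,\ \la_{N+1}-\la_N)>0 .
$$
The sequence $C_T^{>N}(\om)$ is nondecreasing in $N$ and lies in $[0,T]$.

\begin{definition}[High-frequency constant and spectral quantity]
We set
$$
\alpha^T(\om)=\lim_{N\to+\infty}\frac{C_T^{>N}(\om)}{T},
\qquad
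g_1(\om)=\inf_\phi\frac{\int_\om|\phi|^2\,dv_g}{\|\phi\|^2},
$$
the infimum being over all nonconstant eigenfunctions $\phi$ of $\triangle_g$.
\end{definition}

Counting eigenvalues with multiplicity, as in \cite{HPT}, gives the same $\alpha^T(\om)$, since our sequence is then a subsequence of a monotone one. Below, $\kappa$ is the absolute constant defined in \eqref{kappa}.

\begin{center}
\fbox{\bf The constant $C_T(\om)$ in finite and in large time}
\end{center}

\begin{theorem}\label{thm:finite}
For every $T>0$,
\begin{equation}\label{upper}
\frac{C_T(\om)}{T}\leq\min\Big(\frac12g_1(\om),\,\alpha^T(\om)\Big).
\end{equation}
If $C_T(\om)/T<\alpha^T(\om)$, then $C_T(\om)$ is attained and is positive. In particular, $C_T(\om)$ and $\alpha^T(\om)$ are both positive or both zero.
\end{theorem}

The main theorem is the following. Its second paragraph does not appear in \cite{HPT}.

\begin{theorem}[Large-time asymptotics]\label{thm:large}
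For every measurable $\om$, the constant $\alpha^T(\om)$ has a limit $\alpha^\infty(\om)$ as $T\to+\infty$, and
\begin{equation}\label{limit}
\lim_{T\to+\infty}\frac{C_T(\om)}{T}=\min\Big(\frac12g_1(\om),\,\alpha^\infty(\om)\Big).
\end{equation}
If $\frac12g_1(\om)<\alpha^\infty(\om)$, then some eigenfunction attains $g_1(\om)$.

More precisely, for all $T,s>0$ and $N\geq1$,
\begin{equation}\label{lower}
\frac{C_T(\om)}{T}\geq\min\Big(\frac12g_1(\om),\,\frac{C_s^{>N}(\om)}{s}\Big)-\frac{s+\kappa/\delta_N}{T},
\end{equation}
and $C_T(\om)=\frac T2g_1(\om)+O(1)$ whenever $\frac12g_1(\om)<\alpha^\infty(\om)$.
\end{theorem}

\begin{remark}\label{rem:norm}
The introduction of \cite{HPT} uses the inhomogeneous norm of $H^{-1}$. For data of zero mean, this changes neither $\alpha^T(\om)$ nor \eqref{limit}. The zero-mean condition, implicit in \cite{HPT} where all eigenvalues are positive, cannot be dropped. Without it, the minimum in \eqref{limit} acquires the third entry $|\om|/(4|\Om|)$, so that for $\om=\Om$ the limit is $1/4$ instead of $1/2$. Both claims are proved in Section~\ref{sec:norm}.
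\end{remark}

\begin{center}
\fbox{\bf Comparison with averages along geodesics}
\end{center}

\begin{definition}[Geometric quantity]
For a Borel function $a:\Om\to[0,1]$, we set
$$
g_2^T(a)=\inf_\gamma\frac1T\int_0^Ta(\gamma(t))\,dt,
$$
the infimum being over all unit speed geodesics. A Borel set is identified with its characteristic function.
\end{definition}

\begin{theorem}\label{thm:geom}
For every $T>0$ and every measurable $\om$,
$$
\tfrac12g_2^T(\mathring\om)\leq\alpha^T(\mathring\om)\leq\alpha^T(\om)\leq\alpha^T(\overline\om)\leq\tfrac12g_2^T(\overline\om).
$$
\end{theorem}

Assumption $\mathbf{(H)}$ of \cite{HPT} says that every geodesic spends zero time in $\partial\om$. It makes the two extreme terms equal, so Theorem~\ref{thm:large} takes the following form.

\begin{corollary}
Under $\mathbf{(H)}$, the limit $g_2(\overline\om)=\lim_{T\to+\infty}g_2^T(\overline\om)$ exists and
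$$
\lim_{T\to+\infty}\frac{C_T(\om)}{T}=\frac12\min\big(g_1(\om),\,g_2(\overline\om)\big).
$$
\end{corollary}

\begin{center}
\fbox{\bf The case of a uniform gap}
\end{center}

\begin{theorem}\label{thm:gap}
Suppose that $\delta=\inf_N\delta_N$ is positive. Then, for every $T>0$ and every measurable $\om$,
$$
\frac12g_1(\om)-\frac{\kappa}{\delta T}\leq\frac{C_T(\om)}{T}\leq\frac12g_1(\om).
$$
\end{theorem}

The convergence to $\frac12g_1(\om)$ is Theorem~4 of \cite{HPT}, where it is approached through the inequality of Montgomery and Vaughan \cite{MV}.

\section{Proofs}
The section is arranged as follows:
\begin{itemize}
\item Section~\ref{sec:prelim} proves \eqref{upper}, and Section~\ref{sec:dec} proves the decoupling lemma;
\item Theorems~\ref{thm:large} and \ref{thm:gap} are deduced in Sections~\ref{sec:large} and \ref{sec:gap};
\item Theorem~\ref{thm:geom} is proved in Section~\ref{sec:geom};
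\item the proof of Theorem~\ref{thm:finite} is completed in Section~\ref{sec:finite}.
\end{itemize}
We omit $\om$ from the notation when it is fixed.

\subsection{Preliminaries and upper bound}\label{sec:prelim}
Let $\Sigma=\{\pm\la_j\mid j\geq1\}$ be the set of time frequencies. Each $y\in X$ has an expansion, orthogonal in $X$,
$$
y(t)=\sum_{\mu\in\Sigma}e^{i\mu t}\phi_\mu,\qquad
\Lambda\phi_\mu=|\mu|\phi_\mu,\qquad
E(y)=2\sum_{\mu\in\Sigma}\|\phi_\mu\|^2 .
$$
The space $X^{>N}$ consists of the solutions whose frequencies all satisfy $|\mu|>\la_N$. It has finite codimension, and time translations preserve both $X^{>N}$ and $E$. A nonzero solution with a single frequency satisfies
\begin{equation}\label{mode}
\frac{Q_T(e^{i\mu t}\phi)}{E(e^{i\mu t}\phi)}=\frac T2\,\frac{\int_\om|\phi|^2\,dv_g}{\|\phi\|^2}.
\end{equation}
Hence $C_T\leq\frac T2g_1$. Since also $C_T\leq C_T^{>N}$ for all $N$, we have \eqref{upper}.

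All the quantities $Q_T$, $C_T^{>N}$, $\alpha^T$ make sense with a measurable weight $a:\Om\to[0,1]$ in place of $\chi_\om$, and they are nondecreasing in $a$. The next lemma is stated for such a weight.

\subsection{Decoupling of separated frequencies}\label{sec:dec}
Fix a Schwartz function $\rho$ on $\R$ whose Fourier transform $\hat\rho(\nu)=\int e^{-i\nu r}\rho(r)\,dr$ equals $1$ at $\nu=0$ and vanishes for $|\nu|\geq1$. Set
\begin{equation}\label{kappa}
\kappa=2\int_\R|r\rho(r)|\,dr .
\end{equation}

\begin{lemma}\label{lem:dec}
Let $(\Sigma_k)$ be subsets of $\Sigma$ at mutual distance at least $\delta>0$. Let $y=\sum_ky_k\in X$, where the frequencies of $y_k$ lie in $\Sigma_k$. Then, for every $T>0$,
$$
\Big|Q_T(y)-\sum_kQ_T(y_k)\Big|\leq\frac\kappa\delta\,E(y).
$$
\end{lemma}

\begin{proof}
Both $Q_T(y)$ and $\sum_kQ_T(y_k)$ are quadratic forms in $y$ bounded by $TE(y)$. By density, we may assume that $y$ has finitely many frequencies. Put
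$$
D(t)=\int_\Om a|y(t)|^2\,dv_g-\sum_k\int_\Om a|y_k(t)|^2\,dv_g .
$$
This is a difference of two numbers in $[0,E(y)]$, so $|D|\leq E(y)$. Expanding the squares shows that $D$ is a finite combination of exponentials $e^{i(\mu-\mu')t}$, with $\mu$ and $\mu'$ in different sets $\Sigma_k$. As $|\mu-\mu'|\geq\delta$, we get $\int\rho(r)D(t-r/\delta)\,dr=0$ for all $t$. Since $\int\rho=1$, it follows that
$$
\int_0^TD=\int_\R\rho(r)\bigg(\int_0^TD-\int_{-r/\delta}^{T-r/\delta}D\bigg)dr .
$$
The difference in parentheses is at most $2|r|E(y)/\delta$ in absolute value.
\end{proof}

\subsection{Large time: proof of Theorem \ref{thm:large}}\label{sec:large}
Apply Lemma~\ref{lem:dec} to the partition of $\Sigma$ into the $2N$ singletons $\{\la_j\}$, $\{-\la_j\}$, $j\leq N$, and the set $\{|\mu|>\la_N\}$. These sets are $\delta_N$ apart. By \eqref{mode}, each single-frequency part $y_k$ satisfies $Q_T(y_k)\geq\frac T2g_1E(y_k)$. The remaining part lies in $X^{>N}$, and the energies of the parts add up to $E(y)$. Thus
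\begin{equation}\label{split}
C_T\geq\min\Big(\frac T2g_1,\,C_T^{>N}\Big)-\frac{\kappa}{\delta_N}.
\end{equation}
The interval $[0,T]$ contains $\lfloor T/s\rfloor$ consecutive intervals of length $s$. Translation invariance and $C_s^{>N}\leq s$ therefore give
\begin{equation}\label{slice}
C_T^{>N}\geq\lfloor T/s\rfloor\,C_s^{>N}\geq\frac Ts\,C_s^{>N}-s .
\end{equation}
Inequalities \eqref{split} and \eqref{slice} yield \eqref{lower}.

Letting $N\to+\infty$ in \eqref{slice} gives $\alpha^T\geq\alpha^s-s/T$ for all $s,T>0$. Hence $\alpha^T$ converges, as $T\to+\infty$, to
$$
\alpha^\infty=\sup_s\alpha^s=\sup_{s,N}\frac{C_s^{>N}}{s}.
$$
In \eqref{lower}, let $T\to+\infty$ and then take the supremum over $s$ and $N$. This gives $\liminf C_T/T\geq\min(\frac12g_1,\alpha^\infty)$. Together with \eqref{upper}, it proves \eqref{limit}.

Finally, suppose that $\frac12g_1<\alpha^\infty$, and choose $s,N$ with $C_s^{>N}/s>\frac12g_1$. Then \eqref{upper} and \eqref{lower} give $C_T=\frac T2g_1+O(1)$. By \eqref{mode}, every normalized eigenfunction in $L^2_{>N}$ satisfies $\int_\om|\phi|^2\,dv_g\geq2C_s^{>N}/s>g_1$. So $g_1$ is an infimum over the unit spheres of $N$ finite-dimensional eigenspaces, and it is attained.\qed

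\subsection{Uniform gap: proof of Theorem \ref{thm:gap}}\label{sec:gap}
Apply Lemma~\ref{lem:dec} to the partition of $\Sigma$ into singletons, and use \eqref{mode}. The upper bound is contained in \eqref{upper}.\qed

\subsection{High frequencies and geodesics: proof of Theorem \ref{thm:geom}}\label{sec:geom}
As in \cite{HPT}, we start with smooth weights and use Egorov's theorem, a method that goes back to Dehman and Lebeau \cite{DL}. Lemma~\ref{lem:dec} disposes of the interaction between the two half-waves.

We need three textbook facts \cite{H3,Taylor}. Here $\gamma_{x,\xi}$ is the unit speed geodesic issued from $x$ in the direction of the covector $\xi\neq0$, and $A$ is a self-adjoint classical pseudodifferential operator of order $0$, with principal symbol $\sigma$.
\begin{itemize}
\item[(a)] \emph{Egorov's theorem.} For smooth $a$, the operators $e^{it\Lambda}ae^{-it\Lambda}$ form a continuous family of classical pseudodifferential operators of order $0$, with principal symbols $a(\gamma_{x,\xi}(t))$.
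\item[(b)] \emph{G\aa rding's inequality.} For each $\ep>0$ there is $K_\ep$ such that, for all $u\in L^2(\Om)$,
$$\langle Au,u\rangle\geq(\min\sigma-\ep)\|u\|^2-K_\ep\|u\|_{H^{-1/2}}^2 .$$
\item[(c)] \emph{Oscillatory testing.} If $b$ is smooth and compactly supported in a chart, $\xi\neq0$ and $u_k=b(x)e^{ikx\cdot\xi}$, then $\langle Au_k,u_k\rangle\to\int\sigma(x,\xi)|b(x)|^2\,dv_g$ as $k\to+\infty$.
\end{itemize}

\begin{proposition}\label{prop:smooth}
If $a:\Om\to[0,1]$ is smooth, then $\alpha^T(a)=\frac12g_2^T(a)$.
\end{proposition}

\begin{proof}
Set
$$
A=\frac1T\int_0^Te^{it\Lambda}ae^{-it\Lambda}\,dt,\qquad
m_N=\inf\{\langle Au,u\rangle\mid u\in L^2_{>N},\ \|u\|=1\}.
$$
The solutions in $X^{>N}$ with negative frequencies are the $y=e^{-it\Lambda}u$ with $u\in L^2_{>N}$. They satisfy $Q_T(y)=T\langle Au,u\rangle$ and $E(y)=2\|u\|^2$. Those with positive frequencies are their complex conjugates. Lemma~\ref{lem:dec}, applied to these two classes, gives
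$$
\frac T2m_N-\frac{\kappa}{2\la_{N+1}}\leq C_T^{>N}(a)\leq\frac T2m_N .
$$
Thus $2\alpha^T(a)=\lim m_N$. By (a), the principal symbol $\sigma$ of $A$ has minimum $g_2^T(a)$. On $L^2_{>N}$ we have $\|u\|^2_{H^{-1/2}}\leq\|u\|^2/\la_{N+1}$, so (b) gives $\lim m_N\geq\min\sigma$.

Conversely, take $u_k$ as in (c), with $\|b\|=1$. By the Riemann--Lebesgue lemma, the component of $u_k$ in the finite-dimensional space $(L^2_{>N})^\perp$ tends to $0$. Hence $m_N\leq\int\sigma(x,\xi)|b|^2\,dv_g$. Choose a point $(x_0,\xi)$ where $\sigma$ is minimal, and shrink the support of $b$ to $x_0$. We obtain $m_N\leq\min\sigma$.
\end{proof}

We now prove Theorem~\ref{thm:geom}. The two middle inequalities hold by monotonicity. For the other two, recall that the characteristic function of an open set is the pointwise limit of a nondecreasing sequence of smooth functions with values in $[0,1]$.

Take such a sequence $a_k\uparrow\chi_{\mathring\om}$, and let $c<g_2^T(\mathring\om)$. The open sets
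$$
\Big\{(x,\xi)\in S^*\Om\ \Big|\ \frac1T\int_0^Ta_k(\gamma_{x,\xi}(t))\,dt>c\Big\}
$$
increase with $k$ and, by monotone convergence, cover the compact unit cotangent bundle $S^*\Om$. One of them is therefore all of $S^*\Om$. For that $k$, we have $2\alpha^T(\mathring\om)\geq2\alpha^T(a_k)=g_2^T(a_k)\geq c$. This proves the first inequality.

Next take smooth $a_k\downarrow\chi_{\overline\om}$. For every geodesic $\gamma$,
$$
2\alpha^T(\overline\om)\leq2\alpha^T(a_k)=g_2^T(a_k)\leq\frac1T\int_0^Ta_k(\gamma(t))\,dt .
$$
Let $k\to+\infty$, then take the infimum over $\gamma$.\qed

\subsection{Finite time: proof of Theorem \ref{thm:finite}}\label{sec:finite}
It remains to treat the case $C_T<T\alpha^T$. Choose $N$ and $c$ with $C_T<c<C_T^{>N}$.

The number $C_T$ is the bottom of the spectrum of the bounded self-adjoint operator representing $Q_T$ on $X$. On the spectral subspace for $[C_T,c]$ we have $Q_T\leq cE$. This subspace thus meets $X^{>N}$ only at $0$, so it is finite-dimensional. Hence $C_T$ is an eigenvalue, and the infimum is attained.

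For positivity we use invisible solutions, as in \cite{RT,BLR}, together with time translations, as in \cite{HPT}. Suppose that $C_T=0$. For $s>0$, let $V_s\subset X$ be the space of solutions vanishing almost everywhere on $(0,s)\times\om$. We have just seen that $V_T\neq\{0\}$.

For $s<T$ we have $Q_s\geq Q_T-(T-s)E$. So, for $s$ close to $T$, the space $V_s$ meets $X^{>N}$ only at $0$ and is finite-dimensional. These spaces decrease to $V_T$ as $s\uparrow T$, hence $V_{T-h}=V_T$ for some $h\in(0,T)$. Translation by $h$ maps $V_T$ into $V_{T-h}=V_T$. By iteration, the elements of $V_T$ vanish on $(0,+\infty)\times\om$.

Thus $C_s=0$ for every $s>0$. As $\alpha^\infty\geq\alpha^T>0$, Theorem~\ref{thm:large} shows that $g_1=0$ and that $g_1$ is attained. Taking a real or imaginary part, we obtain a real eigenfunction $\phi\neq0$ vanishing almost everywhere on $\om$.

By Aronszajn's theorem \cite{Aronszajn}, a nonzero eigenfunction on a connected manifold vanishes to finite order at every point. In each chart, the zero set of $\phi$ is therefore covered by the countably many hypersurfaces $\{\partial^\beta\phi=0,\ d(\partial^\beta\phi)\neq0\}$. So it has measure zero, which contradicts $|\om|>0$.\qed

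\subsection{Other normalizations: proof of Remark \ref{rem:norm}}\label{sec:norm}
Let $\widetilde E(y)=\|y(0)\|^2+\|(1-\triangle_g)^{-1/2}\partial_ty(0)\|^2$. On $X^{>N}$ we have $\widetilde E\leq E\leq(1+\la_{N+1}^{-2})\widetilde E$. Hence using $\widetilde E$ leaves $\alpha^T$ unchanged, and the new constant on $X$ satisfies $C_T\leq\widetilde C_T\leq T\alpha^T$. The solutions $\cos(\la_jt)\phi$ give $\limsup\widetilde C_T/T\leq\frac12g_1$. So \eqref{limit} holds for $\widetilde C_T$.

If the mean is unrestricted, then $y=p+qt+z$ with $p,q$ constant and $z\in X$, and $\widetilde E(y)=|\Om|(|p|^2+|q|^2)+\widetilde E(z)$. Put
$$
m=\frac1T\int_0^T|p+qt|^2\,dt=\frac14|p|^2+\frac13\Big|Tq+\frac32p\Big|^2 .
$$
Then $|p|\leq2\sqrt m$ and $T|q|\leq5\sqrt m$. The solution $z$ has a time primitive bounded in $L^2(\Om)$ by $\sqrt{E(z)}/\la_1$. One integration by parts thus shows that the cross term between $p+qt$ and $z$ in $Q_T(y)$ is $O\big((m\widetilde E(z))^{1/2}\big)$, uniformly in $T$. So, for a constant $K$ and all large $T$,
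$$
Q_T(y)\geq\frac{T|\om|-K}{4+25T^{-2}}\,(|p|^2+|q|^2)+(\widetilde C_T-K)\,\widetilde E(z).
$$
This gives the lower bound $\min\big(\frac12g_1,\alpha^\infty,|\om|/(4|\Om|)\big)$ in the limit. The upper bound follows by testing with $X$ and with $y=1-3t/(2T)$.\qed

\section{Concluding remarks and perspectives}

\paragraph{Boundaries and other equations.}
Sections~\ref{sec:prelim}--\ref{sec:gap} use only that $\Lambda$ is a positive operator with compact inverse on the space considered. Theorems~\ref{thm:large} and \ref{thm:gap} thus hold, with the same proofs, for the Dirichlet Laplacian on a compact manifold with boundary. They also hold for the Schr\"odinger equation, with $\Sigma=\{-\la_j^2\}$, $E(y)=\|y(0)\|^2$, the gaps of this new $\Sigma$, and $g_1$ in place of $\frac12g_1$.

\paragraph{Rate of convergence.}
The error in \eqref{limit} is $O(1/T)$ when $\frac12g_1(\om)<\alpha^\infty(\om)$, and also under a uniform gap. In the other cases, \eqref{lower} reduces the question to the size of the gaps $\delta_N$ and to the speed at which $C_s^{>N}(\om)/s$ approaches $\alpha^\infty(\om)$. It would be interesting to determine the optimal rate.

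\end{document}
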